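\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}

\title{A Short Proof of the Stability of Synchrony in\\
Multi-Population Phase Oscillator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\snorm}[1]{\lvert #1 \rvert_\S}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

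\numberwithin{equation}{section}

\begin{document}

\maketitle

\hrule
\paragraph{Abstract.}
In the mean-field description of an oscillator network, each population is a probability measure on the circle, and it is synchronized if that measure is a Dirac mass. Bick, B\"ohle and Kuehn proved that, for populations with higher-order interactions, the all-synchronized state is Lyapunov stable in the Wasserstein distance under a sign condition on the coupling. We give a short and self-contained proof of this theorem. It follows one reference oscillator in each population and uses only that nearby oscillators do not move away from it, while the circle has finite diameter. The proof covers more general couplings and bounds the distance to synchrony, for all time, by a constant multiple of its initial value. It also leads to a brief proof of their convergence theorem under weaker assumptions.
\vspace{4mm}
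\hrule

\section{Introduction}\label{sec:introduction}

Whether a synchronized group of oscillators stays together after a small disturbance is a basic question about any oscillator network. In the Kuramoto model~\cite{Kuramoto1975}, the oscillators form a single population and attract each other in pairs, through the sine of their phase difference. Many networks of interest have several populations, coupling functions with several harmonics, or interactions among three or more oscillators at once~\cite{SkardalArenas}. For large networks one describes each population by a probability measure on the circle. A disturbance that is small in the Wasserstein distance can then be of two kinds: it may move all oscillators a little, or it may move a small fraction of them arbitrarily far.

For identical oscillators with Kuramoto coupling, both kinds are well understood. Configurations inside a half circle contract to a point~\cite{HaHaKim,Carrillo2014}. Benedetto, Caglioti and Montemagno~\cite{Benedetto2015} showed that every nonstationary solution without atoms synchronizes; see~\cite{FrouvelleLiu} for spheres and~\cite{ChenLinParmaksiz} for recent estimates that are uniform in time. These last results use the monotonicity of the order parameter, which fails for general coupling. A Lyapunov method for equilibria of nonlocal continuity equations is developed in~\cite{AverboukhVolkov}; it leaves a suitable Lyapunov function to be found.

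Several populations with general higher-order coupling were treated by Bick, B\"ohle and Kuehn~\cite{BBK}. Their main theorem~\cite[Theorem~3.13]{BBK} says that the all-synchronized state is stable if, in each population, the coupling function has positive slope at synchrony. Their proof, the only one we know in this generality, encloses most of each population in an arc and splits every measure into the parts inside and outside the arc. The outside mass appears as a forcing term in a system of differential inequalities for the arc lengths. Several small parameters are then balanced to obtain an invariant cube for this system.

Here, we show that the splitting and the forced system can be dropped. We estimate the \emph{slope} of the velocity field. Distant mass changes the slope only slightly, so the field is still monotone near each cluster, and no forcing term arises. Now fix a reference oscillator in the cluster. An oscillator that starts within a certain distance~$\eta$ of it does not move away. Any other oscillator starts at distance at least~$\eta$ and can never be farther than~$\pi$. Hence no distance grows by more than the factor~$\pi/\eta$, and integrating this inequality proves stability. Reference oscillators already appear in~\cite[Lemma~3.15]{BBK}, where they are used to prove convergence once stability is known, and our proof ends with a first-exit argument, as theirs does. The simplification comes from the pointwise bound by~$\pi/\eta$, which treats near and distant oscillators together. No result of~\cite{BBK} is used.

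In Section~\ref{sec:system} we state the equations. Section~\ref{sec:stability} contains the complete proof of the stability theorem, and Section~\ref{sec:asymptotic} derives convergence for measures without atoms. Two examples follow in Section~\ref{sec:examples}, and we close with some comments in Section~\ref{sec:discussion}.

\section*{Notation}

Let $\S=\R/2\pi\Z$, with arc-length distance $\snorm{\alpha-\beta}\le\pi$, and let $\mathcal P(\S)$ be the space of Borel probability measures on~$\S$ with the Wasserstein-$1$ distance~$W_1$. We need this distance only when one measure is a Dirac mass, in which case
\begin{align*}
	W_1(\delta_\xi,\nu)=\int_\S \snorm{x-\xi}\ \d\nu(x).
\end{align*}
Put $[M]=\{1,\dots,M\}$. For a multi-index $s\in[M]^R$, measures $\mu\in\mathcal P(\S)^M$ and phases $\xi\in\S^M$, we write $\mu^{(s)}=\mu_{s_1}\otimes\dots\otimes\mu_{s_R}$ and $\xi^{(s)}=(\xi_{s_1},\dots,\xi_{s_R})$. The compact set $\Sp=\{\delta_\xi:\xi\in\S\}$ consists of the synchronized states of one population. The distance from~$\mu$ to the \emph{all-synchronized state}~$\Sp^M$ is
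\begin{align*}
	D(\mu):=\max_{\sigma\in[M]}\ \min_{\xi\in\S}\ W_1(\delta_\xi,\mu_\sigma).
\end{align*}

\section{The Characteristic System}\label{sec:system}

We work in the setting of~\cite{BBK}. Population $\sigma\in[M]$ has a frequency $\omega_\sigma\in\R$, a multi-index $s^\sigma\in[M]^{R_\sigma}$ and a Lipschitz coupling function $G_\sigma\colon\S^{R_\sigma}\times\S\to\R$. Throughout, we assume that the derivative $G_\sigma':=\partial_\phi G_\sigma$ in the last variable exists and is jointly continuous. A state $\mu\in\mathcal P(\S)^M$ generates the velocity fields
\begin{align}\label{eq:field}
	(\K_\sigma\mu)(\phi)=\omega_\sigma+\int_{\S^{R_\sigma}}G_\sigma(\alpha,\phi)\ \d\mu^{(s^\sigma)}(\alpha).
\end{align}
The oscillator of population~$\sigma$ that starts at~$x$ has phase $\Phi_\sigma(t,x)$ at time~$t$, where
\begin{align}\label{eq:system}
	\partial_t\Phi_\sigma(t,x)=(\K_\sigma\mu(t))(\Phi_\sigma(t,x)),\qquad
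	\Phi_\sigma(0,x)=x,\qquad
	\mu_\sigma(t)=\Phi_\sigma(t,\cdot)\#\mu_\sigma^\ini,
\end{align}
and $\#$ is the push-forward.

\begin{remark}
	Well-posedness follows from a standard argument (cf.~\cite{Golse}). Write $\Phi_\sigma(t,x)=x+Y_\sigma(t)(x)$ and pull the integral in~\eqref{eq:field} back to the initial measures. Then~\eqref{eq:system} becomes an ordinary differential equation for~$Y$ in the Banach space $C(\S,\R)^M$, with $Y(0)=0$ and a globally Lipschitz right-hand side. By the Picard--Lindel\"of theorem it has a unique global solution.
\end{remark}

The stability results of~\cite{BBK} concern \emph{phase-difference coupling}. This means that $s^\sigma$ has the form $(r_1,r_1,\dots,r_k,r_k,\sigma)$, with $k$ and the~$r_i$ depending on~$\sigma$, and that
\begin{align}\label{eq:differences}
	G_\sigma(\alpha,\phi)=g_\sigma(\alpha_1-\alpha_2,\dots,\alpha_{2k-1}-\alpha_{2k},\ \alpha_{2k+1}-\phi)
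\end{align}
for a function $g_\sigma\colon\S^k\times\S\to\R$. In this case
\begin{align}\label{eq:atsync}
	G_\sigma(\xi^{(s^\sigma)},\xi_\sigma+u)=g_\sigma(0,-u)\qquad\text{for all }\xi\in\S^M,\ u\in\S,
\end{align}
and we set $a_\sigma:=\partial_\gamma g_\sigma(0,\gamma)|_{\gamma=0}$.

\section{Stability of the All-Synchronized State}\label{sec:dynamics}

\subsection{Stability}\label{sec:stability}

We use the notion of stability from~\cite[Definition~3.6]{BBK}.

\begin{definition}\label{def:stable}
	We call $\Sp^M$ \emph{stable} if, given neighborhoods $U_1,\dots,U_M$ of~$\Sp$ in~$\mathcal P(\S)$, one can find neighborhoods $V_1,\dots,V_M$ of~$\Sp$ such that every solution of~\eqref{eq:system} starting in $V_1\times\dots\times V_M$ remains in $U_1\times\dots\times U_M$ for all $t\ge0$.
\end{definition}

The only preparation we need is that the slope of the velocity field is continuous at synchronized states.

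\begin{lemma}\label{lem:slope}
	For every $\kappa>0$ there is $\eta\in(0,\pi)$ with the following property. If $\mu\in\mathcal P(\S)^M$ and $\xi\in\S^M$ satisfy $W_1(\delta_{\xi_\tau},\mu_\tau)\le\eta$ for all $\tau\in[M]$, then
	\begin{align}\label{eq:slope}
		\abs{(\K_\sigma\mu)'(\phi)-G_\sigma'(\xi^{(s^\sigma)},\psi)}\le\kappa
		\qquad\text{for all }\sigma\in[M]\text{ and }\snorm{\phi-\psi}\le\eta.
	\end{align}
\end{lemma}

\begin{proof}
	The functions $G_\sigma'$ are uniformly continuous and bounded. So there is $L>0$ such that, for all~$\sigma$ and all arguments,
	\begin{align*}
		\abs{G_\sigma'(\alpha,\phi)-G_\sigma'(\beta,\psi)}\le\frac\kappa2+L\Big(\snorm{\phi-\psi}+\sum_{i=1}^{R_\sigma}\snorm{\alpha_i-\beta_i}\Big);
	\end{align*}
	the first term suffices at short distances and the second at all others. Put $\beta=\xi^{(s^\sigma)}$ and integrate in~$\alpha$ against~$\mu^{(s^\sigma)}$. The left-hand side of~\eqref{eq:slope} is then at most $\kappa/2+L(1+R_\sigma)\eta$, which is at most~$\kappa$ for small~$\eta$.
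\end{proof}

\begin{theorem}\label{thm:main}
	Suppose that $G_\sigma'(\xi^{(s^\sigma)},\xi_\sigma)<0$ for all $\sigma\in[M]$ and $\xi\in\S^M$. Then there is $\eta\in(0,\pi)$ such that every solution of~\eqref{eq:system} with $D(\mu^\ini)<\eta^2/\pi$ satisfies
	\begin{align}\label{eq:main}
		D(\mu(t))\le\frac\pi\eta\,D(\mu^\ini)\qquad\text{for all }t\ge0.
	\end{align}
	In particular, $\Sp^M$ is stable.
\end{theorem}

\begin{proof}
	By compactness, there is $\kappa>0$ with $G_\sigma'(\xi^{(s^\sigma)},\xi_\sigma)\le-\kappa$ for all $\sigma$ and~$\xi$. Take $\eta$ from Lemma~\ref{lem:slope}. For each~$\sigma$, let $x_\sigma\in\S$ minimize $W_1(\delta_{x_\sigma},\mu_\sigma^\ini)$, and let $z_\sigma(t):=\Phi_\sigma(t,x_\sigma)$ be the reference oscillator. Define
	\begin{align*}
		d_\sigma(t,x):=\snorm{\Phi_\sigma(t,x)-z_\sigma(t)},\qquad
		w(t):=\max_\sigma W_1(\delta_{z_\sigma(t)},\mu_\sigma(t))=\max_\sigma\int_\S d_\sigma(t,x)\ \d\mu^\ini_\sigma(x).
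	\end{align*}
	The function $w$ is continuous, $D(\mu(t))\le w(t)$, and $w(0)=D(\mu^\ini)<\eta^2/\pi<\eta$.

	Suppose that $w\le\eta$ on $[0,T]$. For $t\in[0,T]$, Lemma~\ref{lem:slope} with $\xi=z(t)$ and $\psi=z_\sigma(t)$ shows that $\K_\sigma\mu(t)$ is nonincreasing on the arc of radius~$\eta$ around~$z_\sigma(t)$. We claim that
	\begin{align}\label{eq:pointwise}
		d_\sigma(t,x)\le\frac\pi\eta\,d_\sigma(0,x)\qquad\text{for all }x\in\S,\ t\in[0,T].
	\end{align}
	If $d_\sigma(0,x)\ge\eta$, this holds because $d_\sigma\le\pi$. Otherwise, lift $\Phi_\sigma(t,x)-z_\sigma(t)$ to a continuous real function~$u(t)$ with $\abs{u(0)}=d_\sigma(0,x)<\eta$. It solves
	\begin{align}\label{eq:relative}
		\dot u=F_\sigma(t,u):=(\K_\sigma\mu(t))(z_\sigma(t)+u)-(\K_\sigma\mu(t))(z_\sigma(t)),
	\end{align}
	so $u\dot u\le0$ whenever $\abs u\le\eta$. Hence $\abs u$ never reaches~$\eta$ and is nonincreasing on~$[0,T]$, which proves~\eqref{eq:pointwise}. Integrating~\eqref{eq:pointwise} against~$\mu_\sigma^\ini$ gives
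	\begin{align}\label{eq:w}
		w(t)\le\frac\pi\eta\,w(0)<\eta\qquad\text{for }t\in[0,T].
	\end{align}
	There can therefore be no first time~$T$ with $w(T)=\eta$. Thus~\eqref{eq:w} holds for all $t\ge0$, and~\eqref{eq:main} follows.

	Finally, since $\Sp$ is compact, the sets~$U_\sigma$ in Definition~\ref{def:stable} all contain its $\epsilon$-neighborhood for some $\epsilon\in(0,\eta)$. By~\eqref{eq:main}, we may take each~$V_\sigma$ to be its $(\eta\epsilon/\pi)$-neighborhood.
\end{proof}

The theorem of Bick, B\"ohle and Kuehn is a special case.

\begin{corollary}[{\cite[Theorem~3.13]{BBK}}]\label{cor:BBK}
	For phase-difference coupling~\eqref{eq:differences} with $g_\sigma\in C^1$ and $a_\sigma>0$ for all $\sigma\in[M]$, the set $\Sp^M$ is stable.
\end{corollary}

\begin{proof}
	Differentiating~\eqref{eq:atsync} at $u=0$ gives $G_\sigma'(\xi^{(s^\sigma)},\xi_\sigma)=-a_\sigma<0$.
\end{proof}

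\subsection{Almost Asymptotic Stability}\label{sec:asymptotic}

Atoms can prevent convergence to synchrony~\cite[Section~3.2.1]{BBK}. For instance, $(1-m)\delta_0+m\delta_\pi$ is stationary in the Kuramoto model with zero frequency, however small $m>0$ is. We now show that, under one more assumption on the coupling, at most one characteristic in each population fails to approach the reference oscillator. The idea that repulsion leaves room for only one exceptional characteristic appears in~\cite{Benedetto2015}, and it is also the mechanism in~\cite{BBK}.

\begin{theorem}\label{thm:convergence}
	Suppose that, for each $\sigma\in[M]$, the function
	\begin{align*}
		f_\sigma(u):=G_\sigma(\xi^{(s^\sigma)},\xi_\sigma+u)-G_\sigma(\xi^{(s^\sigma)},\xi_\sigma)
	\end{align*}
	does not depend on $\xi\in\S^M$, that $f_\sigma'(0)<0$, and that $f_\sigma$ has exactly one zero~$p_\sigma$ in $(0,2\pi)$, with $f_\sigma'(p_\sigma)\ne0$. Then there is $\epsilon>0$ such that $D(\mu(t))\to0$ as $t\to\infty$ whenever $D(\mu^\ini)<\epsilon$ and the measures~$\mu_\sigma^\ini$ have no atoms.
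\end{theorem}

\begin{proof}
	The quotient $f_\sigma(u)/u$, extended by $f_\sigma'(0)$ at $u=0$, is continuous and has no zero on $(p_\sigma-2\pi,p_\sigma)$. It is therefore negative there. In particular, $f_\sigma<0$ on $(0,p_\sigma)$, so $f_\sigma'(p_\sigma)>0$. Choose $\rho>0$ with $\rho<\min(p_\sigma,2\pi-p_\sigma)$, and then $c>0$, so small that for all~$\sigma$
	\begin{align*}
		f_\sigma'\ge2c\ \text{ on }J_\sigma:=[p_\sigma-\rho,p_\sigma+\rho],\qquad
		uf_\sigma(u)\le-2cu^2\ \text{ on }I_\sigma:=[p_\sigma+\rho-2\pi,p_\sigma-\rho].
	\end{align*}
	Since $f_\sigma'(u)=G_\sigma'(\xi^{(s^\sigma)},\xi_\sigma+u)$, Theorem~\ref{thm:main} applies, and we keep the notation of its proof. For small~$\epsilon$, the bound~\eqref{eq:w} allows us to apply Lemma~\ref{lem:slope} at all times, with $\kappa=c$, $\xi=z(t)$ and $\phi=\psi=z_\sigma(t)+u$. This gives $\abs{\partial_uF_\sigma(t,u)-f_\sigma'(u)}\le c$ for all $t$ and~$u$. As $F_\sigma(t,0)=f_\sigma(0)=0$, we obtain
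	\begin{align*}
		\partial_uF_\sigma(t,u)\ge c\ \text{ on }J_\sigma,\qquad uF_\sigma(t,u)\le-cu^2\ \text{ on }I_\sigma.
	\end{align*}

	Modulo~$2\pi$, the intervals $I_\sigma$ and~$J_\sigma$ cover the circle. A solution of~\eqref{eq:relative} that meets~$I_\sigma$ stays there and tends to~$0$. Any other solution has a lift that remains in~$J_\sigma$ for all $t\ge0$. There is at most one such solution, because the difference of two would grow at least like~$e^{ct}$ while being bounded by~$2\rho$. Hence $d_\sigma(t,x)\to0$ for all but at most one~$x$, and so for $\mu^\ini_\sigma$-almost every~$x$. Dominated convergence gives $w(t)\to0$.
\end{proof}

\begin{remark}
	For phase-difference coupling, \eqref{eq:atsync} gives $f_\sigma(u)=g_\sigma(0,-u)-g_\sigma(0,0)$. Thus Theorem~\ref{thm:convergence} contains~\cite[Theorem~3.18]{BBK}, which assumes in addition that $\partial_\gamma g_\sigma$ is Lipschitz and that the initial measures have densities.
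\end{remark}

\section{Examples of Phase Oscillator Networks}\label{sec:examples}

The following two networks are not of the form~\eqref{eq:differences}.

\subsection{One Population with Triplet and Quadruplet Interactions}

For identical oscillators, the model of Skardal and Arenas~\cite{SkardalArenas} has $M=1$, $s^1=(1,1,1)$ and
\begin{align*}
	G_1(\alpha,\phi)=K_1\sin(\alpha_1-\phi)+K_2\sin(2\alpha_1-\alpha_2-\phi)+K_3\sin(\alpha_1-\alpha_2+\alpha_3-\phi).
\end{align*}
Here $f_1(u)=-(K_1+K_2+K_3)\sin u$. If $K_1+K_2+K_3>0$, then synchrony is stable by Theorem~\ref{thm:main}, and it attracts all nearby measures without atoms by Theorem~\ref{thm:convergence}. The case $K_2=0$ was treated in~\cite[Section~4.2]{BBK}.

\subsection{Multiple Populations with Kuramoto Coupling}

Let $s^\sigma=(1,\dots,M)$ and $G_\sigma(\alpha,\phi)=\sum_{\tau}K_{\sigma\tau}\sin(\alpha_\tau-\phi)$. Then
\begin{align*}
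	G_\sigma'(\xi^{(s^\sigma)},\xi_\sigma)=-K_{\sigma\sigma}-\sum_{\tau\ne\sigma}K_{\sigma\tau}\cos(\xi_\tau-\xi_\sigma).
\end{align*}
So $\Sp^M$ is stable if $K_{\sigma\sigma}>\sum_{\tau\ne\sigma}\abs{K_{\sigma\tau}}$ for all~$\sigma$, whatever the frequencies~$\omega_\sigma$ are.

\section{Discussion and Outlook}\label{sec:discussion}

We have derived the stability of the all-synchronized state from the continuity of one derivative and the pointwise bound~\eqref{eq:pointwise}. The resulting estimate~\eqref{eq:main} is linear: to stay within distance~$\epsilon$ of synchrony, it suffices to start within distance $\eta\epsilon/\pi$, whereas the neighborhood constructed in~\cite{BBK} has radius of order at most~$\epsilon^2$. Since empirical measures of finite networks solve~\eqref{eq:system}, the estimate also holds for these networks, with constants that do not depend on the number of oscillators.

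The proof uses that all oscillators of a population follow the same velocity field, which is why the right-hand side of~\eqref{eq:relative} vanishes at $u=0$. Distributed frequencies or noise destroy this property. It would be interesting to know whether a similarly short argument controls the nearly synchronized states that arise in those settings.

\begin{thebibliography}{10}

\bibitem{AverboukhVolkov}
Y.~Averboukh and A.~Volkov.
\newblock Lyapunov stability of the equilibrium of the non-local continuity equation.
\newblock arXiv:2410.08913, 2024.

\bibitem{Benedetto2015}
D.~Benedetto, E.~Caglioti, and U.~Montemagno.
\newblock On the complete phase synchronization for the {K}uramoto model in the mean-field limit.
\newblock {\em Commun. Math. Sci.}, 13(7):1775--1786, 2015.

\bibitem{BBK}
C.~Bick, T.~B\"ohle, and C.~Kuehn.
\newblock Multi-population phase oscillator networks with higher-order interactions.
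\newblock {\em NoDEA Nonlinear Differential Equations Appl.}, 29:64, 2022.
\newblock Statement and section numbers refer to arXiv:2012.04943.

\bibitem{Carrillo2014}
J.~A. Carrillo, Y.-P. Choi, S.-Y. Ha, M.-J. Kang, and Y.~Kim.
\newblock Contractivity of transport distances for the kinetic {K}uramoto equation.
\newblock {\em J. Stat. Phys.}, 156(2):395--415, 2014.

\bibitem{ChenLinParmaksiz}
S.~Chen, Z.~Lin, and E.~Parmaksiz.
\newblock Uniform-in-time propagation of chaos for the {K}uramoto model on the sphere.
\newblock arXiv:2611.15015, 2026.

\bibitem{FrouvelleLiu}
A.~Frouvelle and J.-G. Liu.
\newblock Long-time dynamics for a simple aggregation equation on the sphere.
\newblock In {\em Stochastic Dynamics Out of Equilibrium}. Springer, 2019.

\bibitem{Golse}
F.~Golse.
\newblock On the dynamics of large particle systems in the mean field limit.
\newblock In {\em Macroscopic and Large Scale Phenomena: Coarse Graining, Mean Field Limits and Ergodicity}. Springer, 2016.

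\bibitem{HaHaKim}
S.-Y. Ha, T.~Ha, and J.-H. Kim.
\newblock On the complete synchronization of the {K}uramoto phase model.
\newblock {\em Phys. D}, 239(17):1692--1700, 2010.

\bibitem{Kuramoto1975}
Y.~Kuramoto.
\newblock Self-entrainment of a population of coupled non-linear oscillators.
\newblock In {\em International Symposium on Mathematical Problems in Theoretical Physics}, volume~39 of {\em Lecture Notes in Physics}, pages 420--422. Springer, 1975.

\bibitem{SkardalArenas}
P.~S. Skardal and A.~Arenas.
\newblock Higher order interactions in complex networks of phase oscillators promote abrupt synchronization switching.
\newblock {\em Commun. Phys.}, 3:218, 2020.

\end{thebibliography}

\end{document}
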